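\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\ii{{\mathrm{i}}}
\def\ee{{\mathrm{e}}}
\def\dd{{\mathrm{d}}}
\def\tr{\mathop{\mathrm{tr}}}
\def\Real{\mathop{\mathrm{Re}}}
\def\eps{\varepsilon}
\def\cE{{\mathcal{E}}}

\begin{document}

\title{Exponential Growth of Quantized Vortex Lines in a Trapped Bose-Einstein Condensate Rotated around Two Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the three-dimensional Gross-Pitaevskii equation for a large condensate in a harmonic trap rotated around two axes.
We prove that the vortex lattice is nonlinearly unstable and calculate the growth rate, in two regimes which include arbitrarily small and arbitrarily large ratios of the rotation frequencies.
From an arbitrarily slight bending of the lattice, the length of the quantized vortices grows exponentially, by a factor at least of order $\ln N$ for $N$ atoms.
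The rate is independent of the wavelength almost down to the vortex spacing, so the rotation supplies energy directly to small scales.
\end{abstract}

\maketitle

Turbulence in a classical fluid is usually described in two ways.
Statistically, it is a transfer of energy to small scales, summarized by the Kolmogorov law \cite{Kolmogorov}.
Geometrically, it is the stretching and folding of vortex lines.
In a superfluid the second description is literal, because the circulation is carried by quantized vortices of definite length.
Under steady rotation at frequency $\Omega$, they form a lattice with length $2\Omega/\kappa$ per unit volume, where $\kappa$ is the quantum of circulation \cite{Feynman}.
Quantum turbulence (QT) develops when the vortices leave this ordered state and lengthen.

For trapped Bose-Einstein condensates (BECs), Kobayashi and Tsubota \cite{KT} proposed to prevent crystallization by combining rotations around two axes.
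Their simulation of the damped Gross-Pitaevskii (GP) equation, at one set of parameters, gave a vortex tangle with a spectrum consistent with the Kolmogorov law.
They later added a third axis \cite{KT3}.
Turbulent BECs have since been produced in several experiments \cite{Henn,Navon,Morris}; see Ref.~\cite{Bradley} for a review.
To our knowledge, however, it has not been derived from the GP equation that the second rotation destroys a lattice, or at what rate.

The known instabilities of rotating and tilted harmonic traps concern the vortex-free state \cite{Sinha,Prasad}.
The breakup of a lattice by an axial flow has been simulated \cite{Takeuchi}, and waves on vortex lattices have been driven in helium \cite{Makinen,Lorin}.
Rigorous results for three-dimensional GP vortices treat a fixed number of filaments \cite{JS,delPino}, or the convergence of many vortices to an incompressible flow without a trap \cite{Serfaty}.
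The closest work on the mechanism is classical.
Strained rotating fluids are unstable to short inertial waves \cite{Bayly,CC,LH,FV}, in particular in precessing containers \cite{Kerswell} and in fluid ellipsoids \cite{LL}.
We take this mechanism from that literature, and the modulated energy method from Refs.~\cite{Brenier,LinZhang,Serfaty}.

In this paper, we treat the trap and the rotation of Ref.~\cite{KT} analytically, without damping.
First, we construct the lattice flow that follows the trap, and obtain the growth rate of its inertial waves in closed form at leading order.
Second, we prove that solutions of the full GP equation follow these waves far beyond small vortex slopes, and that the zero set of the wave function lengthens exponentially.
We do not derive the Kolmogorov law.

We start from the GP equation in the frame of the trap,
\begin{equation}
\ii\hbar\partial_t\Phi=\Big[-\frac{\hbar^2\nabla^2}{2m}+g|\Phi|^2+U-\bm\Omega(t)\cdot\bm L\Big]\Phi .
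\end{equation}
Here $g=4\pi\hbar^2a_s/m$ with scattering length $a_s$, $\bm L$ is the angular momentum, and
\begin{align*}
\bm\Omega(t)&=(\Omega_x,\ \Omega_z\sin\Omega_xt,\ \Omega_z\cos\Omega_xt),\\
U&=\tfrac12m\omega^2(K_1x^2+K_2y^2+K_3z^2),
\end{align*}
with $K_1=(1-\delta_1)(1-\delta_2)$, $K_2=(1+\delta_1)(1-\delta_2)$ and $K_3=1+\delta_2$.
The orientation of the trap is $R(t)=R_z(\Omega_zt)R_x(\Omega_xt)$, where $R_x$ and $R_z$ are rotation matrices.

We measure time in units of $1/\omega$ and length in units of the Thomas-Fermi radius.
In the laboratory frame,
\begin{equation}
\ii\eps\partial_t\Phi=\Big[-\frac{\eps^2}{2}\nabla^2+\frac12\bm x\cdot K(t)\bm x+|\Phi|^2\Big]\Phi,\label{GP}
\end{equation}
where $K(t)=R\,\mathrm{diag}(K_1,K_2,K_3)R^T$, $\int|\Phi|^2=4\pi/15$, and
\[
\eps=(15Na_s/a_{\rm trap})^{-2/5},\qquad a_{\rm trap}=\sqrt{\hbar/m\omega}.
\]
A large condensate has $\eps\ll1$.
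The quantum of circulation is $\kappa=2\pi\eps$, and the vortex spacing is of order $\sqrt\eps$.
Equation (\ref{GP}) is globally well posed for $\Phi,\nabla\Phi,\bm x\Phi\in L^2$ \cite{Carles}.
We use smooth, rapidly decreasing initial data, and these properties persist in time.

A uniform lattice corresponds to an ellipsoidal flow \cite{Dyson,Cozzini}.
For a matrix $F(t)$, put $\bm x=F\bm y$ and
\begin{equation}
\bm u_0=\dot F\bm y,\qquad h_0=\frac{\hat h(\bm y)}{\det F},\qquad \hat h=\mu-\tfrac12\bm y\cdot H\bm y,
\end{equation}
where $H$ is a constant positive matrix.
The density is the positive part $(h_0)_+$, and $\mu$ fixes its integral to $4\pi/15$.
For any pair $(\bm u,h)$ we define the residuals
\begin{align}
\bm R_u&=\partial_t\bm u+\bm u\cdot\nabla\bm u+\nabla h+K\bm x,\nonumber\\
R_h&=\partial_th+\nabla\cdot(h\bm u).
\end{align}
For $(\bm u_0,h_0)$ they vanish in all space if
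\begin{equation}
\ddot F+KF=F^{-T}H/\det F.\label{Dyson}
\end{equation}
Then $F^T\ddot F$ is symmetric, which gives the conservation of circulation,
\begin{equation}
F^T\dot F-\dot F^TF=[\bm w]=\text{const}.\label{circ}
\end{equation}
Here $[\bm w]$ is the matrix of $\bm w\times{}$, and the vorticity is $F\bm w/\det F$.

We consider two regimes.
Each has a lattice frequency $\Omega$, a driving frequency $\nu$, a small parameter $\eta$, a frame $R_0(t)$ and a reference trap $\bar K$.

(A) {\it Weakly elliptical trap}, with $0<\Omega_x<2\Omega_z$ and $\Omega_z<1$.
We set $\Omega=\Omega_z$, $\nu=2\Omega_x$, $\eta=(K_2-K_3)/2$, $R_0=R_z(\Omega_zt)$, and $\bar K=\mathrm{diag}(K_1,K_2-\eta,K_3+\eta)$.

(B) {\it Slow rotation around $z$}, in a trap of any shape with $0<\Omega_x^2<K_2,K_3$.
We set $\Omega=\nu=\Omega_x$, $\eta=\Omega_z>0$ and $R_0=R$.
We number the axes $y,z,x$ as $1,2,3$, so that $\bar K=\mathrm{diag}(K_2,K_3,K_1)$.

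In both cases we take $H=\bar K+\Omega^2J^2$ with $J=[\bm e_3]$.
At $\eta=0$, the rigid rotation $F=R_0$ solves Eq.~(\ref{Dyson}).
Its small oscillations $F=R_0(I+f)$ obey ${\cal L}f=0$, where
\begin{equation}
{\cal L}f=\ddot f+2\Omega J\dot f+Hf+f^TH+(\tr f)H.
\end{equation}
We call the parameters {\it nonresonant} if no $j\nu$, $j=1,2,\dots$, is an eigenfrequency of ${\cal L}$.
In case (A) we impose this at $\bar K=I$, where the nonzero eigenfrequencies are found below to be
\begin{equation}
\begin{gathered}
\Omega,\quad \sqrt{2-\Omega^2}\pm\Omega,\quad \sqrt{2+\Omega^2/4}\pm\Omega/2,\\
\big(7/2\pm\sqrt{9/4-2\Omega^2}\big)^{1/2}.
\end{gathered}\label{freq}
\end{equation}
The values $\Omega_x=\Omega_z=0.6$ of Ref.~\cite{KT} are nonresonant.
In case (B), the resonant parameters form a set of measure zero.

We follow two observables.
Fix a closed ellipsoid $Q$ in the open cloud $\{\hat h>0\}$, and let $Q_t=F(t)Q$.
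The {\it vortex length} $L(t)$ is the lower limit of the length of the curves $\{\Phi=\zeta\}$ in $Q_t$, as $\zeta\to0$ through regular values of $\Phi$.
For simple zeros this is the ordinary length, and the definition also accounts for multiply quantized lines.
The lattice value is $L_F=2\Omega|Q|/\kappa$.
The kinetic energy relative to the lattice flow is
\[
E_w(t)=\frac12\int\dd\bm x\,|(-\ii\eps\nabla-\bm u_0)\Phi|^2 .
\]

{\bf Theorem.}
{\it Assume nonresonance and $\eta\ne0$.
Let $|\delta_1|+|\delta_2|$ in case (A), or $\Omega_z$ in case (B), be sufficiently small.
Then Eq.~(\ref{Dyson}) has a solution $F=R_0X$ with periodic $X=I+O(\eta)$, and there is a rate $\sigma>0$ with
\begin{align}
\text{\rm(A)}\quad&\sigma=|\eta|\big[\Gamma+O(|\delta_1|+|\delta_2|)\big],\label{rateA}\\
\text{\rm(B)}\quad&\sigma\ge\frac{5\sqrt{15}}{32}\,\Omega_z-O(\Omega_z^2),\label{rateB}
\end{align}
where $\Gamma>0$ is given by Eq.~(\ref{Gamma}), such that the following holds.

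Fix $0<a\le1$ and $1/6<s<1/2$, and put $\lambda=\eps^s$.
For all small $\eps$, there is an initial state whose vortices in $Q_0$ form a triangular lattice, bent by a displacement of wavelength about $2\pi\lambda$ and slope $O(a)$, for which the solution of Eq.~(\ref{GP}) satisfies
\begin{gather}
L(t)\ge\tfrac12\,a\ee^{\sigma t}L_F,\label{length}\\
C^{-1}\le \frac{E_w(t)}{a^2\lambda^2\ee^{2\sigma t}}\le C,\label{energy}
\end{gather}
for all $t\ge0$ with $a\ee^{\sigma t}\le c_*\ln(1/\eps)$.
The positive constants $C$ and $c_*$ do not depend on $a$ or $\eps$.}

The initial length is $[1+O(a+|\eta|)]L_F$, so the length grows by a factor at least of order $\ln(1/\eps)$.
The proof also shows that the result is robust.
Equations (\ref{length}) and (\ref{energy}) hold for every initial state whose modulated energy, Eq.~(\ref{modE}), is at most $\eps^r$, where $r<1$ is specified below.
This allowance is much larger than the energy of all the vortex cores.

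To begin the proof, we construct the periodic flow.
Let $\bm W$ be the angular velocity of $R_0$ in its own axes.
For $F=R_0X$, Eq.~(\ref{Dyson}) becomes ${\cal N}(X)=0$, where
\begin{align*}
{\cal N}(X)={}&\ddot X+2[\bm W]\dot X-X^{-T}H/\det X\\
&+\big([\dot{\bm W}]+[\bm W]^2+R_0^TKR_0\big)X.
\end{align*}
The coefficients have period $2\pi/\nu$.
Let $\langle\cdot\rangle$ denote the average over a period.
We first solve
\[
{\cal N}(I+f)=(I+f)^{-T}\Theta
\]
for a periodic $f$ with $H\langle f\rangle$ symmetric, and a constant antisymmetric matrix $\Theta$.

At $\eta=0$, the linearization is $(f,\Theta)\mapsto{\cal L}f-\Theta$.
On the $j$th harmonic, $j\ne0$, it has an inverse of size $O(j^{-2})$ by nonresonance.
On the mean, with $B=H\langle f\rangle$, it equals $2B+\tr(H^{-1}B)H-\Theta$.
This is also a bijection, because $\tr(H^{-1}\,\cdot\,)$ of its symmetric part is $5\tr(H^{-1}B)$.
The implicit function theorem, for $f$ with two square-integrable derivatives, gives a solution depending smoothly on $\eta$ and $\bar K$.

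Now $2\Theta=X^T{\cal N}-{\cal N}^TX$ is the time derivative of the periodic matrix
\begin{equation}
F^T\dot F-\dot F^TF=X^T\dot X-\dot X^TX+2X^T[\bm W]X.\label{circX}
\end{equation}
Hence $\Theta=0$, and Eq.~(\ref{Dyson}) is solved.
From here on we write $X=I+\eta f+O(\eta^2)$.
With $S=(f+f^T)/2$,
\[
G\equiv F^TF=I+2\eta S+O(\eta^2),\qquad \bm w=2\Omega\bm e_3+O(\eta).
\]

Next we calculate the growth rate.
As verified below, a short wave with phase proportional to $\bm n\cdot\bm y$, $|\bm n|=1$, has a velocity amplitude $F\bm q(t)$ and a pressure amplitude $\varpi(t)$ satisfying
\begin{equation}
F\dot{\bm q}+2\dot F\bm q=\varpi F^{-T}\bm n,\qquad \bm n\cdot\bm q=0.\label{wave}
\end{equation}
Multiplying by $F^T$ and using Eq.~(\ref{circ}), we get $\dd(G\bm q)/\dd t+\bm w\times\bm q=\varpi\bm n$.
The projection $\bm p$ of $G\bm q$ on the plane perpendicular to $\bm n$ therefore obeys
\begin{equation}
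\dot{\bm p}=-(\bm w\cdot\bm n)\,\bm n\times\bm q.\label{osc}
\end{equation}
Conversely, each solution of Eq.~(\ref{osc}) determines $\varpi$ and solves Eq.~(\ref{wave}).

Let $\bm n$ have polar angles $\theta=\theta_0+\eta\theta_1$ and $\varphi$, where $\cos\theta_0=\nu/4\Omega\in(0,1)$.
Then $\bm w\cdot\bm n=\nu/2+\eta\Delta+O(\eta^2)$, and $\Delta$ can be given any value through $\theta_1$.
We identify the plane with $\mathbb C$ using the basis $\bm e_\theta,\bm e_\varphi$, so that $\bm n\times{}$ is multiplication by $\ii$.
At leading order, the restriction of $S$ to the plane acts as $p\mapsto\tau p+Z\bar p$, with $\tau$ real and
\begin{align}
2Z={}&S_0\sin^2\theta_0+\tfrac12\big(S_2c_+^2\ee^{-2\ii\varphi}+\bar S_2c_-^2\ee^{2\ii\varphi}\big)\nonumber\\
&-\sin\theta_0\big(S_1c_+\ee^{-\ii\varphi}-\bar S_1c_-\ee^{\ii\varphi}\big).\label{Z}
\end{align}
This is the expansion of $(\bm e_\theta+\ii\bm e_\varphi)\cdot S(\bm e_\theta+\ii\bm e_\varphi)$, with $c_\pm=1\pm\cos\theta_0$ and
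\begin{gather*}
S_0=S_{33}-\tfrac12(S_{11}+S_{22}),\qquad S_1=S_{13}+\ii S_{23},\\
S_2=\tfrac12(S_{11}-S_{22})+\ii S_{12}.
\end{gather*}

For $\tilde p=\ee^{\ii\nu t/2}p$, Eq.~(\ref{osc}) reads
\[
\dot{\tilde p}=\ii\eta\big[(\nu\tau-\Delta)\tilde p+\nu Z\ee^{\ii\nu t}\bar{\tilde p}\,\big]+O(\eta^2|\tilde p|).
\]
Choose $\Delta=\nu\langle\tau\rangle$, and put $Z_*=\langle Z\ee^{\ii\nu t}\rangle$.
Over one period, $\tilde p\mapsto\tilde p+2\pi\ii\eta Z_*\bar{\tilde p}+O(\eta^2|\tilde p|)$.
The real-linear map $\tilde p\mapsto\ii Z_*\bar{\tilde p}$ has eigenvalues $\pm|Z_*|$.
If $Z_*\ne0$, there is thus a real Floquet solution with exponent
\begin{equation}
\sigma=|\eta|\,\nu|Z_*|+O(\eta^2).\label{sigma}
\end{equation}
We normalize it by $|\bm q(0)|=2\Omega a$, so that for all $t$
\begin{equation}
|\bm q(t)|=2\Omega a\,\ee^{\sigma t}[1+O(\eta)].\label{qsize}
\end{equation}

It remains to find $Z_*$.
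In case (A), continuity in $\bar K$ allows us to set $\bar K=I$.
Then $H=\mathrm{diag}(\alpha,\alpha,1)$ with $\alpha=1-\Omega^2$, and
\[
-{\cal L}f=(\bm e_2\bm e_2^T-\bm e_3\bm e_3^T)\cos\nu t+(\bm e_2\bm e_3^T+\bm e_3\bm e_2^T)\sin\nu t.
\]
Put $P_1=f_{13}+\ii f_{23}$, $P_2=f_{31}+\ii f_{32}$, $f_0=(f_{11}+f_{22})/2$ and $\vartheta=(f_{21}-f_{12})/2$.
The system splits into three blocks:
\begin{gather*}
\ddot S_2+2\ii\Omega\dot S_2+2\alpha S_2=\tfrac12\cos\nu t;\\[3pt]
\ddot P_1+2\ii\Omega\dot P_1+\alpha P_1+P_2=-\ii\sin\nu t,\\
\ddot P_2+\alpha P_1+P_2=-\ii\sin\nu t;\\[3pt]
\ddot f_0-2\Omega\dot\vartheta+\alpha(4f_0+f_{33})=-\tfrac12\cos\nu t,\\
\ddot\vartheta+2\Omega\dot f_0=0,\qquad \ddot f_{33}+3f_{33}+2f_0=\cos\nu t.
\end{gather*}
Define
\begin{gather*}
D_2^\pm=\nu^2\mp2\Omega\nu-2\alpha,\qquad D_1^\pm=\nu^2\mp\Omega\nu-2,\\
D_0=\nu^4-7\nu^2+10+2\Omega^2.
\end{gather*}
On $\ee^{\mp\ii\nu t}$, the determinants of the blocks are, up to signs, $D_2^\pm$, $\nu(\nu\mp\Omega)D_1^\pm$ and $\nu^2D_0$.
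Their zeros give Eq.~(\ref{freq}).
Since $S_1=(P_1+P_2)/2$ and $S_0=f_{33}-f_0$, we find
\begin{gather*}
S_2=-\frac{\ee^{-\ii\nu t}}{4D_2^+}-\frac{\ee^{\ii\nu t}}{4D_2^-},\qquad
S_1=-\frac{\ee^{-\ii\nu t}}{2D_1^+}+\frac{\ee^{\ii\nu t}}{2D_1^-},\\
S_0=\frac{15-2\Omega^2-3\nu^2}{2D_0}\cos\nu t.
\end{gather*}
Equations (\ref{Z}) and (\ref{sigma}) now give Eq.~(\ref{rateA}), with
\begin{align}
\Gamma=\frac\nu2\max_\varphi\bigg|&\frac{15-2\Omega^2-3\nu^2}{4D_0}\sin^2\theta_0\nonumber\\
&+\frac{\sin\theta_0}{2}\Big(\frac{c_+\ee^{-\ii\varphi}}{D_1^+}+\frac{c_-\ee^{\ii\varphi}}{D_1^-}\Big)\nonumber\\
&-\frac{c_+^2\ee^{-2\ii\varphi}}{8D_2^+}-\frac{c_-^2\ee^{2\ii\varphi}}{8D_2^-}\bigg|.\label{Gamma}
\end{align}
The maximum modulus of a trigonometric polynomial is at least the modulus of each coefficient.
Hence $\Gamma\ge\nu c_+^2/(16|D_2^+|)>0$.

In case (B), the conservation of circulation suffices.
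Here $W_3=\Omega$ and $W_1+\ii W_2=\ii\eta\ee^{-\ii\Omega t}$.
At first order, the $(1,3)$ and $(2,3)$ entries of the constant matrix (\ref{circX}) give
\[
\dot P_1-\dot P_2+2\ii\Omega P_1+2\ee^{-\ii\Omega t}=\text{const}.
\]
Thus $\langle S_1\ee^{\ii\Omega t}\rangle=\ii/\Omega$ for every trap shape.
Since $\cos\theta_0=1/4$, the coefficient of $\ee^{-\ii\varphi}$ in Eq.~(\ref{Z}) yields
\[
\max_\varphi\nu|Z_*|\ge\tfrac12c_+\sin\theta_0=5\sqrt{15}/32,
\]
which proves Eq.~(\ref{rateB}).
The same coefficient is known for a precessing incompressible fluid \cite{Kerswell}.

Nonresonance in case (B) is generic, because each condition requires a polynomial in $\Omega$ and $K_i$ to be nonzero, and none of these polynomials vanishes identically.
For $j\ge2$ this follows from Eq.~(\ref{freq}).
For $j=1$, take $\bar K=\mathrm{diag}(1,1,c)$ with $c\neq1$ close to $1$.
The one block that is singular at $c=1$ for generic $\Omega$ then has determinant $\Omega^2(c-1)$.

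We now build a nonlinear flow from the wave.
Let $0\le\chi(\bm y)\le1$ be smooth, equal to $1$ near $Q$, and compactly supported in $\{\hat h>0\}$.
With $\psi=\bm n\cdot\bm y/\lambda$, we set
\begin{align}
\bm u&=\bm u_0+\bm v,\qquad h=h_0+\lambda^2\varpi\chi\cos\psi,\nonumber\\
\bm v&=F\hat h^{-1}\,\nabla_y\times\big[\lambda^2\hat h\chi\,(\bm n\times\bm q)\cos\psi\big].\label{ansatz}
\end{align}
Put $M=1+a\ee^{\sigma t}$.
In what follows, $M\le1+c_*\ln(1/\eps)$, and constants are independent of $t$, $a$ and $\eps$.
The quantities $\bm q,\dot{\bm q},\varpi,\dot\varpi$ are $O(M)$, and
\[
\bm v=\lambda\chi F\bm q\sin\psi+O(\lambda^2M),\qquad \nabla\cdot(h_0\bm v)=0.
\]

The terms of $\bm R_u$ that are linear in the wave equal
\[
\lambda\chi\sin\psi\,\big(F\dot{\bm q}+2\dot F\bm q-\varpi F^{-T}\bm n\big)+O(\lambda^2M),
\]
and the bracket vanishes by Eq.~(\ref{wave}).
Because $\bm n\cdot\bm q=0$, the term $\bm v\cdot\nabla\bm v$ is $O(\lambda^2M^2)$.
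In $R_h$ only the terms containing $h-h_0$ survive, and they are of the same order, since $\bm u_0$ transports $\psi$.
Both residuals are supported inside the cloud, and
\begin{equation}
\begin{gathered}
|\bm R_u|+|R_h|\le C\lambda^2M^2,\\
|\nabla\bm u|\le CM,\qquad |\nabla\nabla\bm u|\le CM/\lambda.
\end{gathered}\label{res}
\end{equation}
These bounds do not require the slope $a\ee^{\sigma t}$ to be small.

To compare this flow with the GP solution, let $\rho=|\Phi|^2$ and $\bm D=-\ii\eps\nabla-\bm u$.
The modulated energy is
\begin{equation}
\cE=\int\dd\bm x\,\big(\tfrac12|\bm D\Phi|^2+{\cal P}\big),\label{modE}
\end{equation}
where ${\cal P}=\tfrac12\rho^2-h\rho+\tfrac12h_+^2\ge\tfrac12(\rho-h_+)^2$.
Keeping the negative values of $h$ outside the cloud removes the need for a boundary condition.
With $\bm j=\Real(-\ii\eps\bar\Phi\nabla\Phi)$ and $T=\eps^2\Real(\nabla\Phi\otimes\nabla\bar\Phi)$, Eq.~(\ref{GP}) gives
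\begin{gather*}
\partial_t\rho+\nabla\cdot\bm j=0,\\
\partial_t\bm j+\nabla\cdot T+\nabla\big(\tfrac12\rho^2-\tfrac14\eps^2\nabla^2\rho\big)+\rho K\bm x=0,\\
\frac{\dd}{\dd t}\int\tfrac12(\tr T+\rho^2)=-\int\bm j\cdot K\bm x.
\end{gather*}
These laws remain valid at the vortex cores.
We use them to differentiate
\[
\cE=\int\Big[\tfrac12(\tr T+\rho^2)-\bm u\cdot\bm j+\big(\tfrac12|\bm u|^2-h\big)\rho+\tfrac12h_+^2\Big].
\]
With $\tilde T=\Real(\bm D\Phi\otimes\overline{\bm D\Phi})$ and $\tilde{\bm j}=\bm j-\rho\bm u$, we have
\begin{gather*}
\nabla\bm u:T=\nabla\bm u:\tilde T+\tilde{\bm j}\cdot(\bm u\cdot\nabla\bm u)+\tfrac12\bm j\cdot\nabla|\bm u|^2,\\
\int h_+\partial_th=\int\big(h_+R_h-\tfrac12h_+^2\nabla\cdot\bm u\big).
\end{gather*}
Collecting terms gives the identity
\begin{align}
\dot\cE=-\int\Big[&\nabla\bm u:\tilde T+{\cal P}\,\nabla\cdot\bm u+\bm R_u\cdot\tilde{\bm j}\nonumber\\
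&+R_h(\rho-h_+)+\tfrac14\eps^2\nabla\rho\cdot\nabla(\nabla\cdot\bm u)\Big].\label{Edot}
\end{align}
Both $|\tilde{\bm j}|$ and $\eps|\nabla\rho|/2$ are at most $\sqrt\rho\,|\bm D\Phi|$.
Equation (\ref{res}) and the Cauchy-Schwarz inequality therefore give
\[
\dot\cE\le CM\cE+C\big(\lambda^2M^2+\eps M/\lambda\big)\sqrt\cE.
\]

Since $1/6<s<1/2$, we can fix exponents with
\begin{equation}
\max(2/3,\,2s)<r'<r<\min(1,\,4s).\label{exps}
\end{equation}
Then $\lambda^2$ and $\eps/\lambda$ are at most $\eps^{r/2}$.
In the time range of the theorem, $t=O(\ln\ln(1/\eps))$ and $\int_0^tM\le t+(c_*/\sigma)\ln(1/\eps)$.
For $c_*$ small enough, Gronwall's inequality gives
\begin{equation}
\cE(0)\le\eps^r\quad\Longrightarrow\quad\cE(t)\le\eps^{r'}.\label{control}
\end{equation}

Equation (\ref{energy}) follows at once.
Indeed, in the $L^2$ norm, $\sqrt{2E_w}=\|\bm v\Phi\|+O(\sqrt\cE)$ with $\sqrt\cE=o(\lambda)$, and
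\[
\|\bm v\Phi\|^2=\tfrac12\lambda^2|F\bm q|^2\,[1+o(1)]\int\dd\bm y\,\chi^2\hat h .
\]

We next exhibit a bent lattice with $\cE(0)\le\eps^r$.
Let $\bm A(\bm y)=\bm w\times\bm y/2$.
Let $\Psi_0$ be the Abrikosov function \cite{Abrikosov} for the operator $-\ii\eps\nabla-\bm A$, normalized by $\max|\Psi_0|=1$.
It has simple zeros on a triangular lattice of lines parallel to $\bm w$, with cell area $\kappa/|\bm w|$.
If $\varrho$ is the distance to the nearest line, periodicity and scaling show that $|\Psi_0|$ is comparable to $\varrho/\sqrt\eps$ and that $|(-\ii\eps\nabla-\bm A)\Psi_0|\le C\sqrt\eps$.
Thus $\Psi=\Psi_0/\sqrt{|\Psi_0|^2+\eps}$ satisfies
\[
|(-\ii\eps\nabla-\bm A)\Psi|^2+(1-|\Psi|^2)\le\frac{C\eps^2}{\varrho^2+\eps^2}.
\]
The integral of the right-hand side over the cloud is $O(\eps\ln(1/\eps))$.

At $t=0$, choose $\bm e_0\perp\bm n$ such that $\bm w\times\bm e_0=G\bm q+c_0\bm n$ for some number $c_0$.
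This is possible because $\bm w\cdot\bm n\ne0$, and $|\bm e_0|=O(a)$.
Put $\bm\xi=\lambda\chi\bm e_0\sin\psi$ and $\bm Y=\bm y+\bm\xi$.
The map $\bm y\mapsto\bm Y$ preserves each line parallel to $\bm e_0$ and has derivative $1+O(\lambda)$ along it.
It is therefore a diffeomorphism, and its first derivatives are bounded.
We have
\begin{align*}
\bm u\cdot\dd\bm x={}&\bm A(\bm y)\cdot\dd\bm y+\dd(\bm y\cdot\dot G\bm y/4)\\
&+\lambda\chi\sin\psi\,G\bm q\cdot\dd\bm y+O(\lambda^2),\\
\bm A(\bm Y)\cdot\dd\bm Y={}&\bm A(\bm y)\cdot\dd\bm y+\dd(\bm A(\bm y)\cdot\bm\xi)\\
&+(\bm w\times\bm\xi)\cdot\dd\bm y,
\end{align*}
and $\lambda\chi\sin\psi\,\bm n\cdot\dd\bm y=-\dd(\lambda^2\chi\cos\psi)+O(\lambda^2)$.
Hence $\bm u\cdot\dd\bm x=\bm A(\bm Y)\cdot\dd\bm Y+\dd\Sigma+O(\lambda^2)$ for a smooth function $\Sigma$.

We take
\begin{equation}
\Phi(\bm x,0)=C_\eps\sqrt{(h_0)_+}\;\beta(h_0/\eps)\,\Psi(\bm Y)\,\ee^{\ii\Sigma/\eps}.
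\end{equation}
Here $\beta$ is a smooth step, equal to $0$ below $1/2$ and to $1$ above $1$, and $C_\eps=1+O(\eps\ln(1/\eps))$ normalizes the state.
The smoothed amplitude has gradient $O(\eps^{-1/2})$.
Consequently
\[
\cE(0)\le C\big[\eps\ln(1/\eps)+\lambda^4\big]\le\eps^r .
\]
In $Q_0$, the zeros are exactly the lattice lines displaced by the inverse of $\bm y\mapsto\bm Y$, as stated in the theorem.

It remains to show that quantized vortices carry the vorticity of $\bm u$.
This does not follow from the convergence of the current alone, because the phase can also jump across thin sheets of low density.
We exclude such sheets by comparing their energy with Eq.~(\ref{control}), using an estimate on circles of the kind familiar in Ginzburg-Landau theory \cite{Jerrard}.

On $Q_t$ we have $h\ge h_*$ for a constant $h_*>0$, and
\begin{equation}
\nabla\times\bm u=\frac{F\bm w}{\det F}+\bm B\cos\psi+O(\lambda M),\label{vort}
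\end{equation}
where $\bm B=F^{-T}\bm n\times F\bm q$.
The two factors are orthogonal, so $|\bm B|=|\bm q|[1+O(\eta)]$.
Let $\bm e=\bm B/|\bm B|$.
By Eq.~(\ref{exps}), we can choose $\ell=\eps^b$ with $\max(s,1-r')<b<r'/2$.
For each $\bm x\in Q_t$ farther than $\ell$ from the boundary, let ${\cal C}_x$ be the circle with center $\bm x$, radius $\ell$ and normal $\bm e$.
We call $\bm x$ good if $\rho\ge h_*/4$ on all of ${\cal C}_x$, and bad otherwise.

For a bad point,
\begin{equation}
\oint_{{\cal C}_x}\dd l\,\big[|\bm D\Phi|^2+(\rho-h)^2\big]\ge\eps/C.\label{bad}
\end{equation}
If $\rho\le h_*/2$ on the whole circle, this follows from $\ell\ge\eps$.
Otherwise there is an arc on which $\rho$ passes from $h_*/4$ to $h_*/2$ while staying between these values.
There the integrand is at least $\eps h_*|\nabla\sqrt\rho|$, which again gives Eq.~(\ref{bad}).
The integral of the left-hand side over $\bm x$ is at most $4\pi\ell\cE$.
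The bad points thus have volume at most $C\ell\cE/\eps$.

On a good circle, the phase $\phi$ of $\Phi$ satisfies $|\eps\nabla\phi-\bm u|\le C|\bm D\Phi|$.
By Stokes' theorem, its winding number $\nu_x$ obeys
\begin{equation}
\frac{\kappa|\nu_x|}{\pi\ell^2}\ge|\bm e\cdot\nabla\times\bm u(\bm x)|-\frac{CM\ell}{\lambda}-\frac{C}{\ell^2}\oint_{{\cal C}_x}\dd l\,|\bm D\Phi|.\label{wind}
\end{equation}
For a regular value $\zeta$ with $|\zeta|<\sqrt{h_*}/2$, the function $\Phi-\zeta$ has the same winding number.
By Sard's theorem, almost every plane normal to $\bm e$ meets the curves $\{\Phi=\zeta\}$ transversally.
In such a plane, the disk bounded by ${\cal C}_x$ contains at least $|\nu_x|$ crossings, and each crossing is counted by centers filling an area of at most $\pi\ell^2$.
The length of the curves is at least the integral, over the planes, of the number of crossings.
Integrating Eq.~(\ref{wind}) over the good points and letting $\zeta\to0$, we obtain
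\begin{align}
\kappa L\ge{}&\int_{Q_t}\dd\bm x\,|\bm e\cdot\nabla\times\bm u|\nonumber\\
&-C\Big(\frac{M\ell}{\lambda}+\frac{\sqrt\cE}{\ell}+\frac{M\ell\cE}{\eps}\Big).
\end{align}

By Eq.~(\ref{control}) and the choice of $b$, the three errors tend to zero uniformly in the time range.
For any constant $c$, the average of $|c+|\bm B|\cos\psi|$ over $\psi$ is convex and even in $c$, so it is at least $2|\bm B|/\pi$.
Equations (\ref{qsize}) and (\ref{vort}) then give
\[
L\ge\frac2\pi\,[1-O(\eta)]\,a\ee^{\sigma t}L_F-o(L_F).
\]
Since $2/\pi>1/2$, Eq.~(\ref{length}) follows.
This completes the proof.

The second rotation is essential.
Under uniform rotation around one principal axis, the lattice flow $\bm u_0$ is rigid.
Every term in Eq.~(\ref{Edot}) then vanishes for the pair $(\bm u_0,h_0)$, and its modulated energy is conserved.
The same bent lattice therefore has $E_w(t)\le Ca^2\lambda^2$ for all time, in contrast to Eq.~(\ref{energy}).

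For $\Omega_x=\Omega_z=0.6$, the resonant waves have $\theta_0=60^\circ$.
The expression inside the modulus in Eq.~(\ref{Gamma}) is $0.49+1.86\,\ii$ at $\varphi=\pi/2$, so $\Gamma\ge1.15$.
With $\delta_1=\delta_2=0.025$ we have $|\eta|\simeq0.013$, and the leading term of Eq.~(\ref{rateA}) gives a growth time of about $70/\omega$.
This is of the order of the times $50/\omega$ to $150/\omega$ over which the tangle formed in Ref.~\cite{KT}.
The comparison is only indicative, since we have not quantified the thresholds in the theorem.

In conclusion, we have proved that rotation around two axes destabilizes the vortex lattice of a large trapped BEC and makes the vortex length grow exponentially, by a factor that diverges with the particle number.
Reference \cite{KT} suggested that the ratio $\Omega_x/\Omega_z$ tunes the system between a lattice and turbulence.
Without damping and at large $N$, we find instability at arbitrarily small ratios in case (A) and at arbitrarily large ratios in case (B).
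Moreover, the rate is the same for all the wavelengths $\eps^s$ with $1/6<s<1/2$.
During this stage, the rotation feeds these scales directly, without a cascade through intermediate ones.

Our result describes the onset of QT from a lattice carrying a resonant perturbation.
It does not cover nucleation from a vortex-free state or damping, and it does not determine the reconnections or the isotropy of the folded lines.
Whether the later steady state obeys the Kolmogorov law remains supported only by numerical evidence.

\end{document}
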